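\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Quantum reference frames, transversal gates and the failure of the Eastin--Knill theorem for normalisable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Eastin--Knill theorem forbids a universal set of transversal gates in an error-correcting code on finite-dimensional systems. Covariant codes built from ideal quantum reference frames evade it, but their codewords are not normalisable, and the known normalisable versions correct errors only approximately. We show that exactness and normalisability are compatible. For all $d$, $k$ and $n\geq 3k+1$, we construct an isometry of $\CC^d$ into a tensor product of $n$ separable Hilbert spaces which corrects any $k$ erasures exactly, and for which the whole of $\mathrm{U}(d)$ acts transversally. The code is a convergent superposition of encodings relative to finite reference frames, each cancelling the information leaked by its predecessors. We also determine the cost. The local charges of such a code cannot all have finite mean, whereas for $k=1$, or for sufficiently many subsystems, all their moments of order $p<1$ can be finite.
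\end{abstract}

\noindent\textbf{Keywords:} quantum reference frames, covariant codes, transversal gates, Eastin--Knill theorem

\section{Introduction}

One of the basic obstructions in quantum error correction is a conflict between protection and symmetry. A logical gate is called transversal if it is implemented by acting separately on each physical subsystem, or \emph{share}. Eastin and Knill \cite{EK} proved that if a code on finite-dimensional shares can correct the loss of any one share, then its transversal logical gates form a finite group, up to phases. In particular they are never universal.

Hayden, Nezami, Popescu and Salton \cite{HNPS} observed that the conflict disappears if the shares may carry ideal reference frames, and exact covariant codes on rotors and on $L^2(G)$ were developed further by Faist et al.\ \cite{Faist}. These constructions require perfectly sharp correlations between continuous variables, so their codewords are not vectors in the physical Hilbert space. Replacing the ideal frames by physical ones gives approximate codes \cite{Faist,WA,Yang}. Conversely, lower bounds on the error are known when the local charges are bounded or satisfy moment conditions \cite{Faist,KD,ZLJ}. Between these results lies a question which, to our knowledge, has remained undecided: does the Eastin--Knill theorem hold in infinite dimensions, once the encoding is required to be a genuine isometry?

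We show that it does not. Our main result (Theorem~\ref{thm:main}) provides, for every $d$, $k$ and $n\geq 3k+1$, an isometry $V:\CC^d\to\HH^{\otimes n}$ which corrects any $k$ erasures with zero error and satisfies
\begin{equation}
 U(g)^{\otimes n}\,V=Vg\qquad\text{for all }g\in\mathrm{U}(d).
\end{equation}
Here $\HH$ is separable and $U$ is a strongly continuous representation. Taking $d=2^m$ gives a block of $m$ logical qubits on which every gate is transversal.

Our construction has features in common with the treatment of quantum reference frames (QRFs) by Fewster, Janssen, Loveridge, Rejzner and Waldron \cite{FJLRW}, which builds on \cite{BRS,LMB}. They dilate a frame to the standard form $L^2(G)\otimes\KK$, and then use the frame to absorb the group action on the system. The joint invariants become a corner of a crossed product, which for thermal fields is finite if a weighted sum over the energy scales of the frame converges. Our shares have the same form and likewise absorb the group action, which allows a charged system to be stored in a code that has no symmetry. Normalisability then also reduces to the convergence of a sum over the scales of the frame. As our group is compact, the modular theory of \cite{FJLRW} is not needed.

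A single finite frame gives only an approximate code, as in \cite{WA,Yang}: an erased share reveals a little about the logical state. The new step is to cancel this leakage instead of merely reducing it. We superpose a second encoding, of small weight, whose leakage on the same shares is the opposite of the first. Its purifying system is hidden in the remaining shares, relative to a finer frame. This leaves a smaller leakage, which is treated in turn. The iteration is the one familiar from the proof of the open mapping theorem.

The phenomenon has a classical antecedent. Simons \cite{Simons} noticed that the expectation of a sum of three non-integrable random variables is not determined by their marginals. Puccetti, Rigo, Wang and Wang \cite{PRWW} showed that the same marginals can even admit couplings with different constant sums. Our introductory example is a coherent version of that observation.

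The paper proceeds as follows. Section~\ref{sec:codes} recalls the definition of a covariant code, proves two necessary conditions, and gives an explicit three-share code for $\mathrm{U}(1)$. Section~\ref{sec:frames} constructs approximate codes from finite frames, with bounds that do not depend on the dimension of the encoded system. Section~\ref{sec:exact} contains the cancellation argument and the main theorem, which is applied to bosonic modes in Section~\ref{sec:optics}. An estimate for localised frame states is deferred to Appendix~\ref{app:kernel}.

We end this introduction by listing what is achieved. First, we obtain exact, normalisable codes of arbitrary distance with a universal group of transversal gates. Second, we characterise the representations that admit such codes: they are precisely the finite-dimensional ones (Corollary~\ref{cor:class}). Third, we identify the moment condition that can replace finite dimensionality in the Eastin--Knill theorem. Finite first moments of the local charges suffice to exclude a nontrivial one-parameter group of transversal gates, and finite moments of all lower orders do not.

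\section{Covariant erasure codes}\label{sec:codes}

\subsection{Background}

All Hilbert spaces are separable and all representations are unitary and strongly continuous. Given shares $\HH_1,\dots,\HH_n$ and $T\subset\{1,\dots,n\}$, we write $\HH_T=\bigotimes_{i\in T}\HH_i$ and denote the complement of $T$ by $T^c$. Throughout, $k\geq1$.

\begin{definition}\label{def:code}
An isometry $V:\HH_L\to\HH_1\otimes\dots\otimes\HH_n$ is a \emph{$k$-erasure code} if for every $T$ with $|T|\leq k$ there is a density operator $\rho_T$ such that
\begin{equation}\label{eq:KL}
 V^*(O\otimes1_{T^c})V=\Tr(\rho_TO)\,1\qquad\text{for all }O\in B(\HH_T).
\end{equation}
It is \emph{covariant} for representations $\pi$ on $\HH_L$ and $U_i$ on $\HH_i$ if $\bigl(\bigotimes_iU_i(g)\bigr)V=V\pi(g)$ for all $g$.
\end{definition}

Equation~\eqref{eq:KL} is the Knill--Laflamme condition \cite{KL}, and it gives exact recovery in infinite dimensions too. Indeed, write $\rho_T=\sum_jp_j\proj{j}$ with $p_j>0$. Then $V=\sum_j\sqrt{p_j}\,\ket{j}\otimes V_j$, where the $V_j:\HH_L\to\HH_{T^c}$ are isometries with mutually orthogonal ranges. The map $\sigma\mapsto\sum_jV_j^*\sigma V_j$, completed arbitrarily to a channel, recovers the logical state from $T^c$.

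\subsection{Two necessary conditions}

Part (a) of the next proposition is a quantum analogue of a result of Chor and Kushilevitz on secret sharing \cite{CK}. Part (b) is the usual charge conservation argument (see e.g.\ \cite{Faist}), combined with a truncation.

\begin{proposition}\label{prop:nogo}
Let $V$ be a $1$-erasure code.
\begin{enumerate}
\item[(a)] The logical space $\HH_L$ is finite-dimensional.
\item[(b)] Suppose that $\bigl(\bigotimes_ie^{itQ_i}\bigr)V=Ve^{itQ}$ for self-adjoint operators $Q_i$, $Q$ and all $t\in\RR$. Let $\Delta$ be the diameter of the spectrum of $Q$, and put $\tau(M)=\sum_i\Tr\bigl(\rho_i\,1_{\{|Q_i|>M\}}\bigr)$. Then
\begin{equation}\label{eq:tail}
 \liminf_{M\to\infty}M\,\tau(M)\geq\frac{\Delta}{2n}.
\end{equation}
In particular, $Q$ is a scalar if $\Tr(\rho_i|Q_i|)<\infty$ for all $i$, or if all the $Q_i$ are bounded below.
\end{enumerate}
\end{proposition}

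\begin{proof}
(a) Choose finite-rank projections $P_i$ with $\Tr\rho_i(1-P_i)\leq1/(2n)$. Since $1-\bigotimes_iP_i\leq\sum_i(1-P_i)$, Eq.~\eqref{eq:KL} gives $V^*\bigl(\bigotimes_iP_i\bigr)V\geq\frac12$. The left-hand side has finite rank.

(b) Let $\psi$ be a unit eigenvector of $Q$ with eigenvalue $\mu$. The joint spectral distribution of $(Q_1,\dots,Q_n)$ in $V\psi$ is the law of a random vector $(x_1,\dots,x_n)$ with $\sum_ix_i=\mu$. By \eqref{eq:KL}, its marginals do not depend on $\psi$. Neither, therefore, does the expectation $m(M)$ of $\sum_ix_i1_{\{|x_i|\leq M\}}$. This random variable is bounded by $nM$, and equals $\mu$ outside an event of probability at most $\tau(M)$. Hence
\[
 |m(M)-\mu|\leq(nM+|\mu|)\,\tau(M).
\]
Applying this to the extreme eigenvalues and using $\tau(M)\to0$ gives \eqref{eq:tail}. If all $x_i$ are integrable, then $M\tau(M)\to0$. If they are all bounded below, then $\sum_ix_i=\mu$ makes them bounded.
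\end{proof}

Part (a) shows that the ideal codes which protect a whole logical rotor have no exact normalisable counterpart. Part (b) leaves room only for charge distributions with tails at least as heavy as $1/M$.

\subsection{An example}

Define integers by $x_1=1$, $x_{j+1}=-2x_j$ for odd $j$, and $x_{j+1}=1-2x_j$ for even $j$. The sequence begins $1,-2,5,-10,21$, and $|x_j|$ is strictly increasing and less than $2^j$. Let each of three shares have an orthonormal basis consisting of two vectors $\ket{a},\ket{b}$ of charge zero and vectors $\ket{x_j}$ of charge $x_j$. Let $c_0$ be the normalised symmetrisation of $\ket{a,b,x_1}$, and for $j\geq1$ let $c_j$ be that of $\ket{x_j,x_j,x_{j+1}}$. The total charge of $c_j$ is $1$ for even $j$ and $0$ for odd $j$. Set
\begin{equation}
 V\ket{0}=\frac{\ket{a,a,a}+\ket{b,b,b}}{2}+\frac{\sqrt3}{2}\sum_{j\text{ odd}}2^{-j/2}c_j,
 \qquad
 V\ket{1}=\frac{\sqrt3}{2}\sum_{j\geq0\text{ even}}2^{-j/2}c_j .
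\end{equation}
These are unit vectors of total charge $0$ and $1$.

Among the basis vectors that occur, any two entries determine the third. The single-share reduced states are therefore diagonal, and the cross terms between the two codewords vanish. In both codewords, the levels $a$ and $b$ each have probability $1/4$. The level $x_j$ receives probability $\frac34\cdot2^{-(j-1)}\cdot\frac13$ from $c_{j-1}$ and the equal probability $\frac34\cdot2^{-j}\cdot\frac23$ from $c_j$. These two vectors belong to different codewords, so \eqref{eq:KL} holds.

Thus $V$ is a $1$-erasure code on which every phase gate $\mathrm{diag}(1,e^{it})$ is transversal. It has $\tau(M)=O(1/M)$, so the order of decay in \eqref{eq:tail} is attained. Each term of the superposition cancels the leakage of the preceding one, and we now extend this mechanism to the full unitary group.

\section{Quantum reference frames and approximate codes}\label{sec:frames}

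From now on $G=\mathrm{U}(d)$ with $d\geq2$, equipped with its Haar probability measure. The letter $C$ denotes constants that depend only on $d$, $n$ and $k$.

\subsection{Frames of bounded degree}

Every share will be a copy of the standard frame of \cite[Sec.~4.2]{FJLRW},
\begin{equation}
 \HH=L^2(G)\otimes\ell^2(\mathbb{N}_0),\qquad U(g)=\lambda(g)\otimes1,
\end{equation}
where $\lambda$ is the left regular representation. We call the basis vectors of $\ell^2(\mathbb{N}_0)$ \emph{labels}. The constant function with label $0$ is an invariant unit vector $\Omega$, the \emph{vacuum}.

Let $\PP_R\subset L^2(G)$ be the space of polynomials of degree at most $R$ in the entries of $g$ and their complex conjugates. It is finite-dimensional and stable under translations, inversion and conjugation, and $\bigcup_R\PP_R$ is dense. A finite-dimensional representation has \emph{degree at most $R$} if its matrix coefficients lie in $\PP_R$. This bound is preserved by conjugation and direct sums, and is additive under tensor products. The invariant subspace
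\begin{equation}
 \HH_{R,s}=\PP_R\otimes\operatorname{span}\{\ket{0},\dots,\ket{s}\}\subset\HH
\end{equation}
has degree at most $R$.

Let $u$ have degree at most $R$, and let $A$ be a Hermitian $d\times d$ matrix. Every frequency of $t\mapsto u(e^{itA})$ is a signed sum of at most $R$ eigenvalues of $A$. The generator of this group therefore has norm at most $R\|A\|$. Writing $|h|$ for the largest modulus of an eigenangle of $h\in G$, taken in $[-\pi,\pi]$, we obtain
\begin{equation}\label{eq:lip}
 \|u(h)-1\|\leq R\,|h|.
\end{equation}
We write $Q_A$ for the generator of $U(e^{itA})$ on $\HH$.

The following estimate is of the kind satisfied by Jackson kernels. It is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
There is an integer $c$, depending only on $d$, such that for each integer $N\geq1$ some $f\in\PP_{cN}$ satisfies $\|f\|_2=1$ and $\int_G|f(h)|^2|h|^2\,dh\leq c/N^2$.
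\end{lemma}

\subsection{Encoding relative to a frame}

We use one result from coding theory. For every prime $q>2k+1$ there is a $k$-erasure code $\CC^q\to(\CC^q)^{\otimes(2k+1)}$, namely the polynomial code of Cleve, Gottesman and Lo \cite{CGL}. We may restrict it to a subspace and add shares in a fixed state. Hence, for any finite-dimensional $E$ and any $m\geq2k+1$, there are $q$ and a $k$-erasure code
\begin{equation}\label{eq:neutral}
 \Lambda:E\to(\CC^q)^{\otimes m}.
\end{equation}

Approximate codes of the following type are due to \cite{HNPS,WA,Yang}. We need an estimate that involves the degree of $E$ but not its dimension. For a vector $w$ on several shares, $w_T$ denotes the reduction of $\proj{w}$ to $T$.

\begin{proposition}\label{prop:hide}
Let $(E,u)$ be a representation of degree at most $R\geq1$ with an invariant unit vector $\theta$. Let $2k+1\leq m\leq n$ and $0<\eta\leq1$. There are integers $q$ and $R'\leq CR/\eta$, and an isometric intertwiner
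\[
 W:E\to(\PP_{R'}\otimes\CC^q)^{\otimes m},
\]
where $G$ acts trivially on $\CC^q$, with the following property. For every set $T$ of at most $k$ shares, every Hilbert space $\KK$ and every $z\in\KK\otimes E$,
\begin{equation}\label{eq:hide}
 \bigl\|\Tr_{T^c}\proj{(1\otimes W)z}-\Tr_E\proj{z}\otimes(W\theta)_T\bigr\|_1\leq\eta\|z\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{lem:kernel} with $N=\lceil2\sqrt c\,R/\eta\rceil$, and put
\[
 \Xi(g_1,\dots,g_m)=\prod_{i=2}^mf(g_1^{-1}g_i).
\]
This is a unit vector of $L^2(G^m)$, invariant under simultaneous left translation. For each $j$, define the encoding relative to the $j$th frame by
\begin{equation}
 (W_j\psi)(g_1,\dots,g_m)=\Xi(g_1,\dots,g_m)\,\Lambda\,u(g_j)^{-1}\psi .
\end{equation}
The controlled unitary $u(g_j)$ is the one which in \cite[Secs.~4.3--4.4]{FJLRW} turns an operator on the system into its relativisation. The map $W_j$ is an isometry. It is an intertwiner because $\Xi$ is invariant and $u(h^{-1}g_j)^{-1}=u(g_j)^{-1}u(h)$. Note that $W_j\theta=\Xi\otimes\Lambda\theta$ for every $j$.

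Suppose that $j\notin T$. Let $O_1$ act on the copies of $L^2(G)$ in $T$, and $O_2$ on the copies of $\CC^q$ in $T$. Then $\Lambda^*O_2\Lambda$ is a scalar $\kappa$, and $O_1$ commutes with the controlled unitary. Thus
\[
 W_j^*(O_1\otimes O_2)W_j=\kappa\,\langle\Xi,O_1\Xi\rangle\,1 .
\]
It follows that the left-hand side of \eqref{eq:hide} vanishes when $W$ is replaced by $W_j$.

Now set $W=W_1$. For $j\neq1$, the variable $g_1^{-1}g_j$ has density $|f|^2$ under $|\Xi|^2$. By \eqref{eq:lip},
\[
 \|W_1-W_j\|^2\leq\int_G|f(h)|^2\,\|u(h)-1\|^2\,dh\leq\frac{cR^2}{N^2}\leq\frac{\eta^2}{4}.
\]
Choosing any $j\notin T$ and using $\|\proj{y}-\proj{y'}\|_1\leq(\|y\|+\|y'\|)\|y-y'\|$, we obtain \eqref{eq:hide}. Finally, $W\psi$ is a polynomial of degree at most $R'=(m-1)cN+R$ in each $g_i$.
\end{proof}

By identifying a basis of $\CC^q$ with $q$ labels of our choice, we regard $W$ as a map into $\HH^{\otimes m}$.

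\section{Exact codes}\label{sec:exact}

\subsection{Invariant vectors and their leakage}

Let $\HH_0=\overline{\CC^d}$ carry the conjugate of the defining representation. By Schur's lemma, the formula $v=d^{-1/2}\sum_j\ket{\bar\jmath}\otimes V\ket{j}$ identifies invariant unit vectors $v\in\HH_0\otimes\HH^{\otimes n}$ with isometric intertwiners $V:\CC^d\to\HH^{\otimes n}$. For a trace-class operator $Y$ on $\HH_0\otimes\HH_T$, put
\begin{equation}
 \Pi(Y)=Y-\tfrac1d\,1\otimes\Tr_0Y .
\end{equation}
The map $\Pi$ has norm at most $2$ for the trace norm. It preserves invariance and commutes with partial traces over shares. The \emph{leakage} of a vector $a\in\HH_0\otimes\HH^{\otimes n}$ is the family
\begin{equation}
 e_T(a)=\Pi\bigl(\Tr_{T^c}\proj{a}\bigr),\qquad|T|\leq k,
\end{equation}
where the partial trace does not include $\HH_0$. Condition \eqref{eq:KL} says exactly that $e_T(v)=0$ for all such $T$.

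\begin{definition}
A \emph{piece} is an invariant vector in $\HH_0\otimes\HH_{R,s}^{\otimes n}$, for some $R$ and $s$. Two pieces are \emph{separated} if there are at least $k+1$ shares on each of which their reduced operators have orthogonal supports.
\end{definition}

\begin{definition}
A \emph{defect} is a family $e=(e_T)_{|T|\leq k}$ of self-adjoint invariant operators on $\HH_0\otimes\HH_{R,s}^{\otimes T}$, for some $R$ and $s$, such that
\[
 e_\emptyset=0,\qquad\Tr_0e_T=0,\qquad\Tr_{T\setminus T'}e_T=e_{T'}\quad(T'\subset T).
\]
Its norm is $\|e\|=\max_T\|e_T\|_1$.
\end{definition}

In both definitions we say that the \emph{degree} is at most $R$. Defects form a real vector space, and the leakage $e(a)$ of a piece is a defect, with $e_\emptyset(a)=0$ by Schur's lemma.

Let $a$ and $b$ be separated and $|T|\leq k$. One of the shares that separate them lies outside $T$, so $\Tr_{T^c}\ket{a}\langle b|=0$. For pairwise separated pieces we therefore have
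\begin{equation}\label{eq:add}
 \Tr_{T^c}\Bigl|\sum_la_l\Bigr\rangle\Bigl\langle\sum_la_l\Bigr|=\sum_l\Tr_{T^c}\proj{a_l}.
\end{equation}
In particular, squared norms and leakages are additive.

\subsection{Cancelling a defect}

We first realise a prescribed leakage on one set of shares, at a cost proportional to its trace norm.

\begin{lemma}\label{lem:one}
Let $S$ and $B$ be disjoint sets of shares with $|S|\leq k$ and $|B|\geq2k+1$. Let $R\geq1$, $s'\geq s$ and $0<\eta\leq1$. There are $R'\leq CR/\eta$, a finite set of labels greater than $s'$ with span $F$, and an invariant unit vector $w\in(\PP_{R'}\otimes F)^{\otimes B}$, with the following property.

For every self-adjoint invariant operator $X$ on $\KK=\HH_0\otimes\HH_{R,s}^{\otimes S}$ with $\Tr_0X=0$, there is an invariant vector $b_X\in\KK\otimes(\PP_{R'}\otimes F)^{\otimes B}$ such that $\|b_X\|^2=d^2\|X\|_1$ and
\begin{equation}\label{eq:one}
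 \bigl\|\Pi\bigl(\Tr_{B\setminus T}\proj{b_X}\bigr)-X\otimes w_T\bigr\|_1\leq2\eta d^2\|X\|_1
 \qquad(T\subset B,\ |T|\leq k).
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\overline{\KK}\oplus\CC\theta$, with $\theta$ invariant. Its degree is at most $kR+1$. Take $W$ from Proposition~\ref{prop:hide}, on the shares $B$ and with labels greater than $s'$, and put $w=W\theta$. None of this depends on $X$.

Averaging a positive operator $Y$ over conjugation by the $d^2$ Weyl unitaries of $\HH_0$ gives $\frac1d1\otimes\Tr_0Y$. One of these unitaries is the identity, so $Y\leq d\,1\otimes\Tr_0Y$. Consequently
\[
 J=X+d\,1\otimes\Tr_0|X|\geq X+|X|\geq0 .
\]
The operator $J$ is invariant, with $\Tr J=d^2\|X\|_1$ and $\Pi(J)=X$. Regard $J^{1/2}$ as an invariant vector $z\in\KK\otimes\overline{\KK}\subset\KK\otimes E$, so that $\Tr_E\proj{z}=J$. Set $b_X=(1\otimes W)z$. Applying $\Pi$ to \eqref{eq:hide} gives \eqref{eq:one}.
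\end{proof}

A correction on $S$ also changes the leakage on every set that contains $S$. We give two ways of dealing with this. The first uses few shares, and the second controls the degree.

\begin{proposition}\label{prop:cancel}
Let $n\geq3k+1$. Given a defect $e$, a number $0<\delta\leq1$ and a finite collection $\mathcal{A}$ of pieces, there are finitely many pieces $a_l$, separated from each other and from the members of $\mathcal{A}$, such that
\begin{equation}\label{eq:cancel}
 \sum_l\|a_l\|^2\leq C\|e\|,\qquad\Bigl\|e+\sum_le(a_l)\Bigr\|\leq\delta\|e\| .
\end{equation}
If $k=1$ or $n\geq2k^2+4k+1$, and $e$ has degree at most $R\geq1$, the $a_l$ can be chosen of degree at most $CR/\delta$.
\end{proposition}

\begin{proof}
Whenever Lemma~\ref{lem:one} is used, we take $s'$ larger than every label that occurs in $e$, in $\mathcal{A}$ or in an earlier construction. Let $S_1,\dots,S_M$ list the nonempty sets of at most $k$ shares in order of nondecreasing size.

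\emph{The general case.} We define defects $e^0=e,e^1,\dots,e^M$ and pieces $a_1,\dots,a_M$ inductively. At step $l$, apply Lemma~\ref{lem:one} with $S=S_l$ and $B=S_l^c$, which has at least $2k+1$ elements. Call the resulting unit vector $w^l$, and let $a_l=b_X$ for $X=-e^{l-1}_{S_l}$. Put
\[
 h^l_T=-e^{l-1}_{S_l\cap T}\otimes w^l_{T\setminus S_l},\qquad e^l=e^{l-1}+h^l .
\]
Then $h^l$ is a defect with $\|h^l\|\leq\|e^{l-1}\|$, so $\|e^l\|\leq2^l\|e\|$. Tracing out $S_l\setminus T$ in \eqref{eq:one} gives
\begin{equation}\label{eq:step}
 \|a_l\|^2\leq d^2\,2^{l-1}\|e\|,\qquad\|e(a_l)-h^l\|\leq\eta d^2\,2^{l}\|e\| .
\end{equation}

We claim that $e^l_{S_j}=0$ for $j\leq l$. For $j=l$ this holds by definition. For $j<l$, the set $S_j\cap S_l$ is a proper subset of $S_l$, so it is empty or precedes $S_l$ in the list. By induction, both $e^{l-1}_{S_j}$ and $e^{l-1}_{S_j\cap S_l}$ vanish, and the claim follows.

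Thus $e+\sum_lh^l=e^M=0$. Summing \eqref{eq:step}, with $\eta=\delta/(2^{M+1}d^2)$, proves \eqref{eq:cancel}. Each $a_l$ uses only new labels on $S_l^c$, so it is separated from all earlier pieces.

If $k=1$, then $h^l_T=0$ for $T\neq S_l$. Hence $X=-e_{S_l}$ at every step, and Lemma~\ref{lem:one} gives the bound on the degree.

\emph{The case $n\geq2k^2+4k+1$.} Let $o=\proj{\Omega}$, and let $\mathcal{E}_i$ be the map which traces out share $i$ and replaces it by $o$. We use the analogue of Hoeffding's decomposition \cite{Hoeffding},
\[
 X_S=\prod_{i\in S}(\mathrm{id}-\mathcal{E}_i)\,e_S .
\]
Each $X_S$ is self-adjoint and invariant, has degree at most $R$, and satisfies $\|X_S\|_1\leq2^k\|e\|$. Its partial trace over $\HH_0$, or over any share in $S$, vanishes. Expanding $\prod_{i\in T}\bigl((\mathrm{id}-\mathcal{E}_i)+\mathcal{E}_i\bigr)e_T$ gives
\begin{equation}\label{eq:hoeff}
 e_T=\sum_{\emptyset\neq S\subset T}X_S\otimes o^{\otimes(T\setminus S)} .
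\end{equation}

Fix a nonempty $S$ with $|S|\leq k$. Since $n-k\geq(k+1)(2k+1)$, we can choose disjoint blocks $B_0,\dots,B_k\subset S^c$ of size $2k+1$. Apply Lemma~\ref{lem:one} once to each pair $(S,B_j)$, obtaining unit vectors $w^j$. For $I\subset\{0,\dots,k\}$, let $y^I$ be the product vector on $S^c$ that equals $w^j$ on $B_j$ for $j\in I$, and the vacuum on all other shares.

For $I\neq\emptyset$, define a piece $a_{S,I}$ as follows. Take $b_X$ with $X=(-1)^{|I|}X_S$ on $\HH_0$, $S$ and the block $B_{\min I}$. On the remaining shares, take the corresponding factors of $y^I$. By \eqref{eq:one},
\begin{equation}\label{eq:aSI}
 \bigl\|e_T(a_{S,I})-(-1)^{|I|}\Tr_{S\setminus T}X_S\otimes y^I_{T\setminus S}\bigr\|_1\leq2^{k+1}\eta d^2\|e\| .
\end{equation}
The main term vanishes unless $S\subset T$. Moreover, up to vacuum factors on the unused shares,
\[
 \sum_{I\subset\{0,\dots,k\}}(-1)^{|I|}\proj{y^I}=\bigotimes_{j=0}^k\bigl(o^{\otimes B_j}-\proj{w^j}\bigr).
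\]
Every factor on the right has trace zero, and $T$ misses at least one of the $k+1$ blocks. The reduction of this operator to $T\setminus S$ therefore vanishes, which means that
\[
 \sum_{I\neq\emptyset}(-1)^{|I|}\,y^I_{T\setminus S}=-o^{\otimes(T\setminus S)} .
\]
By \eqref{eq:hoeff}, the main terms in \eqref{eq:aSI}, summed over $S$ and $I$, equal $-e_T$.

There are fewer than $2^{k+1}M$ pieces, each of squared norm at most $2^kd^2\|e\|$. Taking $\eta=\delta/(4^{k+1}Md^2)$ proves \eqref{eq:cancel}. Every application of Lemma~\ref{lem:one} used the original degree $R$, so all pieces have degree at most $CR/\delta$.

It remains to check separation. If $I\neq I'$, there is a block on which one of $a_{S,I}$ and $a_{S,I'}$ is in the vacuum and the other has only nonzero labels. Also, $a_{S,I}$ has a block whose labels are used neither by $\mathcal{A}$ nor by the pieces of any other set $S'$.
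\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $d\geq2$, $k\geq1$ and $n\geq3k+1$. There is a $k$-erasure code $V:\CC^d\to\HH^{\otimes n}$ such that
\[
 U(g)^{\otimes n}\,V=Vg\qquad\text{for all }g\in\mathrm{U}(d).
\]
If $k=1$ or $n\geq2k^2+4k+1$, the code can be chosen so that
\begin{equation}\label{eq:moments}
 \Tr\bigl(\rho_i\,|Q_A|^p\bigr)<\infty
\end{equation}
for every share $i$, every Hermitian $A$ and every $0<p<1$.
\end{theorem}

\begin{proof}
The space $\PP_1$ contains a copy of the defining representation. Placing this copy in the first share, and the vacuum in the others, gives a piece $a_0$ of norm $1$ and degree $1$. Its leakage $e^{(0)}$ has norm at most $2$.

In round $j\geq1$, apply Proposition~\ref{prop:cancel} to $e^{(j-1)}$ with $\delta=1/(j+1)$, taking for $\mathcal{A}$ all the pieces chosen so far. Let $\mathcal{A}_j$ be the collection of new pieces, and put $e^{(j)}=e^{(j-1)}+\sum_{a\in\mathcal{A}_j}e(a)$. By induction,
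\begin{equation}\label{eq:rounds}
 \|e^{(j)}\|\leq\frac{2}{(j+1)!},\qquad\sum_{a\in\mathcal{A}_j}\|a\|^2\leq\frac{2C}{j!} .
\end{equation}
All the pieces are pairwise separated, and hence orthogonal. The series
\[
 \tilde v=a_0+\sum_{j\geq1}\sum_{a\in\mathcal{A}_j}a
\]
therefore converges to an invariant vector with $\|\tilde v\|\geq1$. By \eqref{eq:add}, its $j$th partial sum has leakage $e^{(j)}$. Leakage is continuous from the Hilbert space norm to the trace norm, so $e(\tilde v)=0$. The intertwiner corresponding to $\tilde v/\|\tilde v\|$ is the required code.

Under the additional hypothesis, the pieces in $\mathcal{A}_j$ and the defect $e^{(j)}$ have degree at most $R_j=C^j(j+1)!$, again by induction (we may take $C\geq1$). Equation~\eqref{eq:add} shows that $\|\tilde v\|^2\rho_i$ is the sum of the reductions of the pieces to share $i$. On a subspace $\HH_{R,s}$ the operator $Q_A$ has norm at most $R\|A\|$. Hence, by \eqref{eq:rounds},
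\[
 \Tr\bigl(\rho_i|Q_A|^p\bigr)\leq\|A\|^p\Bigl(1+\sum_{j\geq1}\frac{2C}{j!}\,\bigl(C^j(j+1)!\bigr)^p\Bigr),
\]
and this series converges for $p<1$.
\end{proof}

The range of exponents in \eqref{eq:moments} cannot be enlarged. By Proposition~\ref{prop:nogo}(b), for every non-scalar $A$ the first moment of $|Q_A|$ is infinite on some share.

\begin{corollary}\label{cor:class}
Let $\pi$ be a representation of a topological group, and let $k\geq1$. There is a $k$-erasure code covariant for $\pi$, on finitely many shares carrying suitable representations, if and only if $\pi$ is finite-dimensional.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:nogo}(a). If $\pi$ has dimension $d\geq2$, use Theorem~\ref{thm:main} and let the group act on each share by $U\circ\pi$. For $d=1$, take one-dimensional shares, with the group acting by $\pi$ on the first and trivially on the others.
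\end{proof}

\section{Application to passive linear optics}\label{sec:optics}

The shares need not be realised as functions on a group. Let $\mathcal{F}$ be the bosonic Fock space over $(\CC^d\otimes\CC^{d-1})\oplus\CC$, which describes $d(d-1)+1$ modes. An element $g\in\mathrm{SU}(d)$ acts on $\mathcal{F}$ by the passive interferometer $(g\otimes1)\oplus1$.

\begin{corollary}
For all $d\geq2$ and $k\geq1$ there is a $k$-erasure code $\CC^d\to\mathcal{F}^{\otimes(3k+1)}$ on which every $g\in\mathrm{SU}(d)$ is implemented by applying this interferometer to each share.
\end{corollary}

\begin{proof}
By the Cauchy decomposition, the symmetric algebra of $\CC^d\otimes\CC^{d-1}$ contains the irreducible representation associated with every Young diagram of at most $d-1$ rows. These exhaust the irreducible representations of $\mathrm{SU}(d)$. The idle mode gives each of them infinite multiplicity in $\mathcal{F}$. There is thus an isometric $\mathrm{SU}(d)$-intertwiner $\HH\to\mathcal{F}$. Applying it to each share of the code in Theorem~\ref{thm:main} preserves \eqref{eq:KL}.
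\end{proof}

For example, a qubit can be encoded in four groups of three modes so that the loss of any group is corrected exactly, and every logical gate is performed by beam splitters and phase shifters within the groups. By Proposition~\ref{prop:nogo}(b), the mean photon number of any such code is infinite.

\section{Conclusion}

We have shown that ideal reference frames are not needed for exact covariant error correction. A summable superposition of encodings relative to finite frames protects any finite-dimensional system, and makes all of its unitary gates transversal. What restores the Eastin--Knill obstruction in infinite dimensions is therefore a moment condition on the local charges, and the critical order is exactly one.

Three limitations should be stated. First, the infinite mean charge is unavoidable, so these codes mark the boundary of the no-go theorem and are not a proposal for practical fault tolerance. Second, all logical qubits belong to a single block, and we make no claim about gates between separately encoded blocks. Third, we have not determined the least possible number of shares. No-cloning requires $n\geq2k+1$, and the example of Section~\ref{sec:codes} attains this for a $\mathrm{U}(1)$ qubit with $k=1$. We do not know whether $\mathrm{U}(d)$-covariant codes exist for $2k+1\leq n\leq3k$, or whether \eqref{eq:moments} can be achieved with $n=3k+1$ when $k\geq2$.

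\appendix

\section{Localised frame states}\label{app:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
In this proof, the constants $c_1,c_2,\dots$ are positive and depend only on $d$. Put $r=d^2+1$ and
\[
 \phi(g)=\det\Bigl(\sum_{j=-N}^Ng^j\Bigr)^r .
\]
Since $g^{-1}=g^*$, we have $\phi\in\PP_{rdN}$. In terms of the eigenangles $t_1,\dots,t_d\in[-\pi,\pi]$ of $g$, we have $\phi=\prod_aD_N(t_a)^r$, where $D_N$ is the Dirichlet kernel. It satisfies
\[
 |D_N(t)|\leq\frac{c_1N}{1+N|t|}\quad(|t|\leq\pi),\qquad D_N(t)\geq N\quad(|t|\leq1/N).
\]

By Weyl's integration formula, the eigenangles have density proportional to $\prod_{a<b}|e^{it_a}-e^{it_b}|^2$. This is at most $\prod_{a<b}|t_a-t_b|^2$ everywhere, and at least $c_2\prod_{a<b}|t_a-t_b|^2$ on $[-1,1]^d$. Substituting $t=y/N$ and restricting to $y\in[-1,1]^d$ gives
\[
 \|\phi\|_2^2\geq c_3N^{2rd-d^2}.
\]
The same substitution, together with $\max_a|y_a|\leq\prod_a(1+|y_a|)$, gives
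\[
 \int_G|\phi(g)|^2|g|^2\,dg\leq c_4N^{2rd-d^2-2}\int_{\RR^d}\prod_a(1+|y_a|)^{d(d-1)+2-2r}\,dy .
\]
The exponent in the last integral is $-d^2-d$, so the integral is finite. The function $f=\phi/\|\phi\|_2$ has the required properties.
\end{proof}

\end{document}
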